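\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\pt}{\widetilde{\mathfrak{p}}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\KK}{\mathfrak{K}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
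\newcommand{\La}{\mathscr{L}_{\alpha}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dist}{dist}

\title{The variance of the Pitman--Yor process over the whole parameter range: transform identities, inversion and sharp regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Cifarelli--Regazzini identity expresses a Cauchy--Stieltjes transform of the Dirichlet mean through the base probability measure. Dolera and Favaro recently found its analogue for the variance of the Pitman--Yor process with parameters $(\alpha,\theta)$, provided that $\theta>1/2$. Under further conditions on the base measure they inverted it, and for $\theta>3/2$ they obtained a continuous density. We prove a transform identity, and formulas for the distribution function and the density, for all $\alpha\in[0,1)$, all $\theta>-\alpha$, and every non-degenerate base measure for which the variance is finite. We then determine the optimal smoothness of the law. If $\alpha>0$ and the base measure has at least three support points, the distribution function has H\"older--Zygmund exponent $\theta+2\alpha+1/2$ on $(0,+\infty)$. This exponent is best possible, and the density is continuous for all such base measures exactly when $\theta>1/2-2\alpha$. For the Dirichlet process the critical exponent is $\theta(1-g)+1/2$, where $g$ is the mass of the two largest atoms. Finally, we obtain a transform identity and inversion formulas for the central moments of every order, again over the whole parameter range.
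\end{abstract}

\tableofcontents

\section{Introduction}\label{sec1}

The Dirichlet process \citep{Fer73} and the Pitman--Yor process \citep{PY97} are standard priors in Bayesian nonparametrics. Choosing one of them also fixes a prior on the mean, the variance and every other summary of the unknown distribution, and one would like to know these induced laws. For the mean there is an exact theory. \citet{CR90} computed and inverted a generalized Cauchy--Stieltjes transform of the Dirichlet mean. \citet{Tsi99} and \citet{VYT04} found the transform in the Pitman--Yor case, and \citet{JLP08} inverted it. See \citet{LP09} and \citet{Pit18} for surveys.

\citet{DF26} carried this program from the mean to the variance, on part of the parameter range. The purpose of this paper is to remove their restrictions, to find out how smooth the law of the variance is, and to treat the central moments of higher order.

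\subsection{Background}

Throughout, $\alpha\in[0,1)$ and $\theta>-\alpha$, and $\pt$ is a Pitman--Yor process with parameters $(\alpha,\theta)$ and base probability measure $\G$. The case $\alpha=0$ is the Dirichlet process. We write $\mu(f):=\int f\,\ud\mu$, use principal branches for powers and logarithms, and call $\G$ non-degenerate if it is not a point mass. Let $\La$ be the vector space of measurable complex functions $f$ such that
\[
\G(|f|^\alpha)<+\infty\quad\text{if }\alpha>0,\qquad\qquad \G(\log(1+|f|))<+\infty\quad\text{if }\alpha=0.
\]
We call $f\in\La$ \emph{admissible} if $\inf_x\Re\{e^{-i\omega}f(x)\}>0$ for some $\omega\in[-\pi/2,\pi/2]$. For such $f$, set
\[
\cS_0(f):=\begin{cases}\G(f^\alpha)^{-\theta/\alpha},&\alpha>0,\\ \exp\{-\theta\,\G(\Log f)\},&\alpha=0,\end{cases}
\qquad\qquad \cR_j(f):=\frac{\G(f^{\alpha-j})}{\G(f^\alpha)}.
\]
For $k\geq1$, with $\Pi_k$ the set of partitions of $\{1,\ldots,k\}$ and $(c)_n$ the rising factorial, set
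\begin{equation}\label{eq:Sk}
\cS_k(f):=\cS_0(f)\sum_{\cP\in\Pi_k}\frac{\prod_{j=1}^{\#\cP-1}(\theta+j\alpha)}{(\theta+1)_{k-1}}\prod_{I\in\cP}(1-\alpha)_{\#I-1}\,\cR_{\#I}(f).
\end{equation}
In particular,
\[
\cS_1=\cS_0\,\cR_1,\qquad\qquad \cS_2=\cS_0\,\frac{(\theta+\alpha)\cR_1^2+(1-\alpha)\cR_2}{\theta+1}.
\]
The Cifarelli--Regazzini and Tsilevich identities state that $\EE[\pt(f)^{-\theta}]=\cS_0(f)$. More generally $\EE[\pt(f)^{-\theta-k}]=\cS_k(f)$. These transforms of higher order are due to \citet[Proposition 6.2]{Jam02}; see also \citet{Jam05}.

For $\G$ on $\R^d$, the variance of $\pt$ and its transform of order $q>0$ are
\[
\V:=\frac12\iint|x-x'|^2\,\pt(\ud x)\,\pt(\ud x'),\qquad \cT_q(z):=\EE\bigl[(z+\V)^{-q}\bigr],\quad z\in\C\setminus(-\infty,0].
\]
\citet[Theorem 1.1]{DF26} proved that, if $\theta>1/2$, $\G$ is supported on $[0,+\infty)$ and $x^2\in\La$, then
\begin{equation}\label{eq:DF}
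\cT_{\theta-1/2}(z)=\frac{1}{B(1/2,\theta-1/2)}\int_\R\cS_0\bigl(z+(\,\cdot-s)^2\bigr)\,\ud s.
\end{equation}
Their Theorem 3.3 inverts \eqref{eq:DF} under two more hypotheses. For $\alpha>0$, $\G$ must have at least three support points. For $\alpha=0$, its logarithmic singularities must be uniformly bounded, which excludes atoms and hence every posterior Dirichlet process. They obtain a density for $\theta\geq3/2$, and its continuity for $\theta>3/2$.

\subsection{Our contributions}

When $\theta\leq1/2$ the integral in \eqref{eq:DF} diverges for every $\G$ and every $z>0$. The remedy is to raise the order of the transform.

\begin{thm}\label{thm:identity}
Let $\alpha\in[0,1)$ and $\theta>-\alpha$, and let $\G$ be a probability measure on $\R^d$. If $|x|^2\notin\La$, then $\V=+\infty$ almost surely. If $|x|^2\in\La$, then $\V<+\infty$ almost surely and, for every integer $k\geq0$ such that $q:=\theta+k-d/2>0$,
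\begin{equation}\label{eq:identity}
\cT_q(z)=\frac{\Gamma(\theta+k)}{\pi^{d/2}\,\Gamma(q)}\int_{\R^d}\cS_k\bigl(z+|\cdot-s|^2\bigr)\,\ud s,\qquad z\in\C\setminus(-\infty,0].
\end{equation}
The integral converges absolutely.
\end{thm}

For $d=1$, the choice $k=0$ gives \eqref{eq:DF}, $k=1$ covers all Dirichlet processes, and $k=2$ covers all $(\alpha,\theta)$. The next two theorems concern $d=1$.

\begin{thm}\label{thm:inversion}
Let $\G$ be non-degenerate on $\R$, with $x^2\in\La$. Then the law of $\V$ is absolutely continuous. Let $k\in\{0,\ldots,4\}$ and $q=\theta+k-1/2$, so that $\cT_q$ is given by \eqref{eq:identity} when $q>0$. If $q>0$, the distribution function of $\V$ is, for every $y>0$,
\begin{equation}\label{eq:cdf}
F_\V(y)=\frac12-\frac1\pi\int_0^{+\infty}\Im\bigl\{(it)^q\,\cT_q(it-y)\bigr\}\,\frac{\ud t}{t}.
\end{equation}
If $q>1$, which always holds for $k=3$, the density is, for almost every $y>0$,
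\begin{equation}\label{eq:density}
f_\V(y)=\frac{q-1}{\pi}\int_0^{+\infty}\Re\bigl\{(it)^q\,\cT_q(it-y)\bigr\}\,\frac{\ud t}{t^2}.
\end{equation}
At these values of $y$ the integrals in $t$ converge absolutely.
\end{thm}

Our main result is the sharp regularity of $F_\V$. Write $\Delta_hF(y):=F(y+h)-F(y)$. For $\sigma>0$, let $\cC^\sigma$ be the local H\"older--Zygmund class of continuous functions $F$ on $(0,+\infty)$ such that $\Delta_h^{\lfloor\sigma\rfloor+1}F=O(h^\sigma)$ as $h\downarrow0$, uniformly on compact sets. These classes decrease in $\sigma$. For non-integer $\sigma$, membership means that $F$ has $\lfloor\sigma\rfloor$ derivatives, the last being locally H\"older of order $\sigma-\lfloor\sigma\rfloor$ \citep[Chapter 2]{DL93}. Define
\[
g:=\max_{x,x'\in\R}\G(\{x,x'\}),\qquad
\gamma:=\begin{cases}\theta+2\alpha+\frac12,&\text{if }\alpha>0\text{ and }g<1,\\[2pt] \theta(1-g)+\frac12,&\text{if }\alpha=0\text{ or }g=1.\end{cases}
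\]

\begin{thm}\label{thm:regularity}
Let $\G$ be non-degenerate on $\R$, with $x^2\in\La$.
\begin{itemize}
\item[i)] Let $\beta\in[0,1]$ be such that $\sup_x\G([x,x+h])=O(h^\beta)$; one may always take $\beta=0$. If $\alpha>0$, then $F_\V\in\cC^{\gamma+\beta}$. If $\alpha=0$, then $F_\V\in\cC^\sigma$ for every $\sigma<\gamma+\beta$. Whenever $\gamma+\beta>1$, the density is continuous on $(0,+\infty)$, and \eqref{eq:density} holds with absolute convergence at every $y>0$.
\item[ii)] Suppose that $\G$ is supported on $[x_1,x_2]$ and has atoms at both endpoints. If $\alpha=0$, suppose also that $\G(\{x_1,x_2\})=g$. Then $F_\V\notin\cC^\sigma$ for every $\sigma>\gamma$. If $\gamma\leq1$, no density of $\V$ is continuous on $(0,+\infty)$.
\item[iii)] There is an absolutely continuous $\G$ on $[0,1]$ with the following properties. If $\alpha>0$, then $F_\V\notin\cC^\sigma$ for every $\sigma>\gamma$. If $\alpha=0$, then $F_\V\notin\cC^\gamma$, and for $\theta\leq1/2$ the density is unbounded near $1/4$.
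\end{itemize}
\end{thm}

The sufficient condition $\theta>3/2$ is thus replaced by exact thresholds. The following is immediate from Theorem~\ref{thm:regularity}.

\begin{cor}\label{cor:threshold}
Consider base measures on $\R$ with $x^2\in\La$. For $\alpha>0$, the variance has a continuous density on $(0,+\infty)$ for every $\G$ with at least three support points if and only if $\theta>1/2-2\alpha$. For $\alpha=0$, it has one for every non-atomic $\G$ if and only if $\theta>1/2$. If $\G$ has a bounded density, it has one for all $(\alpha,\theta)$.
\end{cor}

Posterior laws are included. For instance, take a Dirichlet prior with mass $\theta_0$ and a non-atomic base measure with $x^2\in\mathscr L_0$. After $n\geq2$ distinct observations, $\gamma=\theta_0+n-3/2$.

\citet[Section 5.2]{DF26} ask for invertible transform identities for moments of higher order and for polynomial functionals. For the central moments
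\[
\KK_n:=\int_\R(x-\M)^n\,\pt(\ud x),\qquad \M:=\int x\,\pt(\ud x),
\]
a double integral suffices, whatever the order $n$.

\begin{thm}\label{thm:moments}
Let $\alpha\in[0,1)$, $\theta>-\alpha$ and $n\geq2$, and let $\G$ be non-degenerate on $\R$, with $x^n\in\La$. For every integer $k\geq2$, with $q:=\theta+k-1$, and every $z$ with $\Im z>0$,
\begin{equation}\label{eq:moments}
\EE\bigl[(z+\KK_n)^{-q}\bigr]=\frac{iq}{2\pi}\iint_{\R^2}\cS_k\bigl(z+(\,\cdot-s)^n+t(\,\cdot-s)\bigr)\,\ud s\,\ud t,
\end{equation}
and the integral converges absolutely. The law of $\KK_n$ is absolutely continuous. With \eqref{eq:moments} in place of $\cT_q$, formula \eqref{eq:cdf} gives its distribution function at every $y\in\R$. If $q>1$, formula \eqref{eq:density}, read as an improper integral at $t=0$, gives its density almost everywhere.
\end{thm}

Proposition~\ref{prp:polynomial} covers every polynomial in finitely many linear functionals, at the price of a Gaussian summation factor.

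\subsection{Related work}

The Dirichlet variance was first studied by \citet{CM00}, who linked it to the squared difference of two independent Dirichlet means. See also \citet[Section 8.3]{LR04} and \citet{EGM06}. \citet{RGD02} obtained the law of a vector of Dirichlet means and expressions for the law of the Dirichlet variance. For $\alpha>0$, the only earlier exact results on the law of the variance that we know are those of \citet{DF26}. We know of no earlier sharp regularity result in either case.

Several of our tools are borrowed. Theorem~\ref{thm:identity} is a short combination of James's transforms with the device of \citet{DF26} of integrating over the center $s$. We also use their sector inequality \eqref{eq:sector} and their compactness argument for bounding $\G(|z+(\,\cdot-s)^2|^\alpha)$ from below. Inversion along a vertical line is a form of the formula of \citet{Gur48}, which was applied to random means by \citet{RGD02} and \citet{RLP03}. The passage from growth near the cut to smoothness is the classical Poisson-integral argument \citep[Chapter V]{Ste70}. The main new ingredient is the growth estimate itself, Proposition~\ref{prp:growth}.

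\subsection{Organization of the paper}

Section~\ref{sec2} contains the facts on linear functionals and on inversion that we need. Section~\ref{sec3} proves Theorems~\ref{thm:identity}--\ref{thm:regularity}, and Section~\ref{sec4} proves Theorem~\ref{thm:moments}. Section~\ref{sec5} discusses extensions and open problems.

\section{Pitman--Yor processes and Cauchy--Stieltjes transforms}\label{sec2}

\subsection{Two constructions of the process}

We use two standard constructions \citep{PY97}. In the first,
\[
\pt=\sum_{j\geq1}V_j\prod_{l<j}(1-V_l)\,\delta_{\xi_j},
\]
where the $V_j\sim\mathrm{Beta}(1-\alpha,\theta+j\alpha)$ and the $\xi_j\sim\G$ are all independent. Hence
\begin{equation}\label{eq:stick}
\pt=V_1\delta_{\xi_1}+(1-V_1)\,\pt',
\end{equation}
where $\pt'$ is independent of $(V_1,\xi_1)$ and has parameters $(\alpha,\theta+\alpha)$ and base measure $\G$.

In the second, $\mu$ is a completely random measure with total mass $T$ and Laplace functional
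\begin{equation}\label{eq:laplace}
\EE\bigl[e^{-\mu(f)}\bigr]=e^{-\G(f^\alpha)}\quad(\alpha>0),\qquad \EE\bigl[e^{-\mu(f)}\bigr]=e^{-\theta\,\G(\Log(1+f))}\quad(\alpha=0).
\end{equation}
If $\alpha=0$, then $\pt=\mu/T$ is independent of $T\sim\mathrm{Gamma}(\theta,1)$. If $\alpha>0$, then for bounded measurable $\Xi$
\begin{equation}\label{eq:tilt}
\EE[\Xi(\pt)]=\frac{\Gamma(\theta+1)}{\Gamma(\theta/\alpha+1)}\,\EE\bigl[T^{-\theta}\,\Xi(\mu/T)\bigr].
\end{equation}
By Campbell's theorem \citep[Section 3.2]{Kin93}, $\mu(|f|)$ is almost surely finite if $f\in\La$ and almost surely infinite otherwise, and \eqref{eq:laplace} holds for all $f\in\La$ with $\Re f\geq0$. The same dichotomy therefore holds for $\pt(|f|)$.

\subsection{Transforms of linear functionals}

If $f$ is admissible, $f^\alpha$ takes its values in a sector of opening $\pi\alpha$, so that
\begin{equation}\label{eq:sector}
\cos(\pi\alpha/2)\,\G(|f|^\alpha)\leq|\G(f^\alpha)|\leq\G(|f|^\alpha).
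\end{equation}
We need James's formula for complex $f$, and include a proof.

\begin{prp}\label{prp:linear}
If $f$ is admissible, $k\geq0$ and $\theta+k>0$, then $\EE[\pt(f)^{-\theta-k}]=\cS_k(f)$.
\end{prp}

\begin{proof}
Write $f=ce^{i\omega}f_0$ with $c>0$, $|\omega|\leq\pi/2$ and $\Re f_0\geq1$. Passing from $f_0$ to $f$ multiplies both sides by $(ce^{i\omega})^{-\theta-k}$, so we may assume $\Re f\geq1$. For $\alpha=0$, independence of $T$ and $\pt$ gives $\EE[\pt(f)^{-\theta}]=\EE[e^{-\mu(f-1)}]=\cS_0(f)$. For $\alpha>0$ and $k\in\{0,1\}$ with $\theta+k>0$, formula \eqref{eq:tilt} and Fubini's theorem give
\[
\EE\bigl[\pt(f)^{-\theta-k}\bigr]=\frac{\Gamma(\theta+1)}{\Gamma(\theta/\alpha+1)\Gamma(\theta+k)}\int_0^{+\infty}u^{\theta+k-1}\,\EE\bigl[T^ke^{-u\mu(f)}\bigr]\,\ud u.
\]
By \eqref{eq:laplace} the last expectation is $\{\alpha u^{\alpha-1}\G(f^{\alpha-1})\}^ke^{-u^\alpha\G(f^\alpha)}$, and the gamma integral yields $\cS_k(f)$.

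The other values of $k$ follow by differentiation, because
\begin{equation}\label{eq:recursion}
\partial_w\cS_k(w+f)=-(\theta+k)\,\cS_{k+1}(w+f).
\end{equation}
This is immediate for $k=0$. For $k\geq1$, differentiate the term of \eqref{eq:Sk} indexed by $\cP$. The factor $\cS_0$ and the denominators of the $\cR_{\#I}$ contribute $-(\theta+\alpha\#\cP)\cR_1$, which corresponds to adding the block $\{k+1\}$. The numerator of $\cR_{\#I}$ turns $\cR_{\#I}$ into $-(\#I-\alpha)\cR_{\#I+1}$, which corresponds to adding $k+1$ to $I$.
\end{proof}

\subsection{Absolute continuity and inversion}

\begin{prp}\label{prp:ac}
If $\G$ is non-degenerate, then $\V$ (in any dimension, with $|x|^2\in\La$) and $\KK_n$ (with $n\geq2$ and $x^n\in\La$) have absolutely continuous laws.
\end{prp}

\begin{proof}
Let $\M'$ be the mean of $\pt'$ in \eqref{eq:stick}, so that $\M=V_1\xi_1+(1-V_1)\M'$. Unless $\xi_1=\M'=c$, at most one value of $V_1$ gives $\M=c$. Hence $\PP(\M=c)=\G(\{c\})\,\PP(\M'=c)$. Iterating gives $\PP(\M=c)\leq\G(\{c\})^j$ for all $j$, so $\M$ has no atoms. The same applies to $\M'$, and thus $\xi_1\neq\M'$ almost surely.

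Given $(\xi_1,\pt')$, the variables $\V$ and $\KK_n$ are polynomials in $V_1$ of degrees $2$ and $n$, with leading coefficients $-|\M'-\xi_1|^2$ and $(1-n)(\M'-\xi_1)^n$. A non-constant polynomial of a beta variable has a density.
\end{proof}

\begin{prp}\label{prp:inversion}
Let $X$ be a real random variable with density $f$ and distribution function $F$, and put $J_q(y,t):=(it)^q\,\EE[(it-y+X)^{-q}]$. If $q>0$, then for every $y$
\[
F(y)=\frac12-\frac1\pi\int_0^{+\infty}\Im J_q(y,t)\,\frac{\ud t}{t},
\]
with absolute convergence. If $q>1$, then at every Lebesgue point $y$ of $f$
\[
f(y)=\frac{q-1}{\pi}\lim_{\epsilon\downarrow0}\int_\epsilon^{+\infty}\Re J_q(y,t)\,\frac{\ud t}{t^2}.
\]
\end{prp}

\begin{proof}
We have $J_q(y,t)=\EE[(1-i(X-y)/t)^{-q}]$. The function $(1-iu)^{-q}$ is the characteristic function of a gamma variable, so Dirichlet's integral gives
\begin{equation}\label{eq:dirichlet}
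\int_0^{+\infty}\Im(1-iu)^{-q}\,\frac{\ud u}{u}=\frac\pi2.
\end{equation}
This integral converges absolutely. By scaling and Fubini's theorem, $\int_0^\infty\Im J_q\,\ud t/t=(\pi/2)\,\EE[\operatorname{sgn}(X-y)]$, which is the first formula. Next, the substitution $u=1/t$ and an explicit integration give
\[
\frac{q-1}{\pi}\int_\epsilon^{+\infty}\Re J_q(y,t)\,\frac{\ud t}{t^2}=\EE\Bigl[\frac1\epsilon\,\kappa\Bigl(\frac{X-y}{\epsilon}\Bigr)\Bigr],\qquad \kappa(u):=\frac{\Im(1-iu)^{1-q}}{\pi u}.
\]
Here $\int_\R\kappa=1$ by \eqref{eq:dirichlet}, and $|\kappa(u)|\leq C(1+|u|)^{-q}$. An approximate identity with such a majorant converges at Lebesgue points \citep[Theorem 8.15]{Fol99}.
\end{proof}

\section{The Pitman--Yor and Dirichlet variances}\label{sec3}

We first prove the transform identity. We then estimate the transform near the negative axis, deduce the inversion and regularity statements, and show that the exponent is optimal.

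\subsection{Proof of the transform identity}

The variance is finite exactly when $\pt(|x|^2)$ is, which gives the dichotomy in Theorem~\ref{thm:identity}. Let $|x|^2\in\La$. The function $z+|\cdot-s|^2$ is admissible, with $\omega=\frac12\Arg z$, and its integral against $\pt$ is $z+\V+|s-\M|^2$. For $w>0$, and hence for $w\in\C\setminus(-\infty,0]$ by analytic continuation,
\[
\int_{\R^d}(w+|s-\M|^2)^{-\theta-k}\,\ud s=\frac{\pi^{d/2}\,\Gamma(q)}{\Gamma(\theta+k)}\,w^{-q}.
\]
Put $w=z+\V$, take expectations and apply Proposition~\ref{prp:linear}. Since $|z+u|\geq c_z(1+u)$ for $u\geq0$, the integrand is at most a constant times $(1+|s-\M|^2)^{-\theta-k}$ in modulus. This justifies Fubini's theorem and proves Theorem~\ref{thm:identity}.

The same computation, with Tonelli's theorem, shows that the integral in \eqref{eq:DF} is infinite when $z>0$ and $0<\theta\leq1/2$. It is also infinite when $\theta\leq0$, since its integrand is then at least $z^{-\theta}$.

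\subsection{Growth of the transform near the cut}

In the rest of this section $d=1$, and $\G$ and $\beta$ are as in Theorem~\ref{thm:regularity}. Fix $\sigma:=\gamma$ if $\alpha>0$, and any $\sigma\in(0,\gamma)$ if $\alpha=0$.

\begin{prp}\label{prp:growth}
Let $q=\theta+7/2$. For every compact interval $K\subset(0,+\infty)$ there is $C$ such that, for $0<\epsilon\leq1$,
\begin{equation}\label{eq:growth}
\sup_{y\in K}|\cT_q(i\epsilon-y)|\leq C\epsilon^{\sigma+\beta-q},\qquad \int_K|\cT_q(i\epsilon-y)|\,\ud y\leq C\epsilon^{\sigma+1-q}.
\end{equation}
\end{prp}

A direct estimate of $\cS_4$ in \eqref{eq:identity} is too crude, because all four derivatives in $z$ may fall on the same root of $z+(x-s)^2$. We integrate by parts in $s$ so that exactly two derivatives fall on each root.

\begin{proof}
Let $z=i\epsilon-y$ with $y\in K$ and $0<\epsilon\leq1$. Constants $c,C>0$ do not depend on $s$, $y$ or $\epsilon$. Put $\br{u}:=1+|u|$ and
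\[
Q(x):=z+(x-s)^2,\qquad D:=\G(|Q|^\alpha),\qquad \lambda:=\theta+2\alpha+\tfrac12-\sigma.
\]
For $\alpha>0$ we have $\lambda=0$ if $g<1$ and $\lambda=\theta+2\alpha$ if $g=1$. For $\alpha=0$ we have $\lambda>\theta g$ and $D=1$.

Let $r:=\sqrt z$ and $\eta:=\Im r$. Then $c\leq\eta\leq C$ and $\Re r=\epsilon/(2\eta)$. We have $Q(x)=(x-a)(x-b)$, where $a:=s+ir$ and $b:=s-ir$, and
\begin{equation}\label{eq:roots}
|x-a|\geq c\,(|x-s+\eta|+\epsilon),\qquad |x-b|\geq c\,(|x-s-\eta|+\epsilon).
\end{equation}

\smallskip\noindent\emph{The prefactor.}
We claim that
\begin{equation}\label{eq:prefactor}
|\cS_0(Q)|\,D^{-1}\leq C\epsilon^{-\lambda},\qquad |\cS_0(Q)|\,D^{-2}\leq C\epsilon^{-\lambda}\br{s}^{-2\alpha}.
\end{equation}
Let $\alpha>0$. Restricting $\G$ to a bounded set of positive mass gives $D\geq c\br{s}^{2\alpha}$ for large $|s|$. Moreover, $D$ is continuous in $(s,y,\epsilon)\in\R\times K\times[0,1]$. If $g<1$ it never vanishes there, because $Q$ has at most two zeros, so $D\geq c\br{s}^{2\alpha}$ for all $s$. If $g=1$, the bound $|Q|\geq\epsilon$ gives $D\geq c\,\epsilon^\alpha\br{s}^{2\alpha}$. By \eqref{eq:sector}, $|\cS_0(Q)|D^{-j}\leq CD^{-(\theta+j\alpha)/\alpha}$. Since $\theta+\alpha>0$, this proves \eqref{eq:prefactor}.

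Let $\alpha=0$. There is $\rho\in(0,1)$ such that any union of two intervals of length $2\rho$ has $\G$-mass at most $\lambda/\theta$. Otherwise, letting $\rho\to0$ and passing to limits of the centers in $[-\infty,+\infty]$, we would get $g\geq\lambda/\theta$. Now $|Q|\geq\rho^2$ outside the two such intervals centered at $s\pm\eta$, and $|Q|\geq\epsilon$ everywhere. Hence $|\cS_0(Q)|=e^{-\theta\G(\log|Q|)}\leq\rho^{-2\theta}\epsilon^{-\lambda}$, as claimed.

\smallskip\noindent\emph{Derivatives with respect to the roots.}
Define $\Phi:=-\cS_0(Q)/\theta$ if $\theta\neq0$, and $\Phi:=\alpha^{-1}\Log\G(Q^\alpha)$ if $\theta=0$. This function is smooth in $s$ and holomorphic in $z$, and $\partial_z\Phi=\cS_1(Q)$. Regard it as a function of $(s,r)$ and introduce the commuting operators
\[
\partial_a:=\tfrac12(\partial_s-i\partial_r),\qquad \partial_b:=\tfrac12(\partial_s+i\partial_r).
\]
They satisfy $\partial_aa=\partial_bb=1$ and $\partial_ab=\partial_ba=0$. Thus, for $j+l\geq1$, the derivative $\partial_a^j\partial_b^l$ of $Q^\alpha$ (of $\Log Q$ when $\alpha=0$) is a constant multiple of $Q^\alpha(x-a)^{-j}(x-b)^{-l}$. Let $\nu$ be the probability measure $D^{-1}|Q|^\alpha\,\ud\G$. For $1\leq n\leq4$ and $e_1,\ldots,e_n\in\{a,b\}$, Fa\`a di Bruno's formula and \eqref{eq:sector} give
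\begin{equation}\label{eq:faa}
|\partial_{e_1}\cdots\partial_{e_n}\Phi|\leq C\,|\cS_0(Q)|\sum_{\cP\in\Pi_n}\prod_{I\in\cP}\int\prod_{j\in I}|x-e_j|^{-1}\,\nu(\ud x).
\end{equation}

\smallskip\noindent\emph{Integration by parts.}
For fixed $z$, both $|x-a|$ and $|x-b|$ are comparable to $\br{x-s}$. By \eqref{eq:faa}, H\"older's inequality and \eqref{eq:prefactor}, each derivative of $\Phi$ of order $n$ in $(s,r)$ is then bounded by $C_z\int\br{x-s}^{2\alpha-n}\,\G(\ud x)$. So the derivatives of order four are integrable in $s$, and those of order three tend to zero as $|s|\to\infty$. Since $16\,\partial_a^2\partial_b^2=(\partial_s^2+\partial_r^2)^2$ and $z=r^2$, it follows that
\[
16\int_\R\partial_a^2\partial_b^2\Phi\,\ud s=\int_\R\partial_r^4\Phi\,\ud s=\int_\R\bigl(16z^2\partial_z^4+48z\,\partial_z^3+12\,\partial_z^2\bigr)\Phi\,\ud s.
\]
Write $\cT:=\cT_{\theta+3/2}$ and $c_\theta:=(\theta+1)B(1/2,\theta+3/2)>0$. By \eqref{eq:recursion} and Theorem~\ref{thm:identity} with $k=2,3,4$, we have $\int_\R\partial_z^{2+j}\Phi\,\ud s=-c_\theta\cT^{(j)}(z)$ for $j=0,1,2$. Therefore
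\begin{equation}\label{eq:ode}
H(z):=4z^2\cT''(z)+12z\,\cT'(z)+3\,\cT(z)=-\frac{4}{c_\theta}\int_\R\partial_a^2\partial_b^2\Phi\,\ud s.
\end{equation}

\smallskip\noindent\emph{Estimate of the mixed derivative.}
Take $(e_1,\ldots,e_4)=(a,a,b,b)$ in \eqref{eq:faa}. The term indexed by $\cP$ equals $\EE\prod_j|X_j-e_j|^{-1}$, where the $X_j$ have law $\nu$, coincide within blocks, and are independent across blocks. Apply $uv\leq(u^2+v^2)/2$ to the first two factors and to the last two. The term is then at most an average of four expectations $\EE[|X_j-a|^{-2}|X_l-b|^{-2}]$. In each of them $X_j$ and $X_l$ are either equal or independent. Hence
\[
|\partial_a^2\partial_b^2\Phi|\leq C\,|\cS_0(Q)|\,\bigl\{\nu(|Q|^{-2})+\nu(|\cdot-a|^{-2})\,\nu(|\cdot-b|^{-2})\bigr\}.
\]
Define
\[
U(u):=\br{u}^{-\alpha}\int_\R(|x-u|+\epsilon)^{\alpha-2}\,\br{x-u}^\alpha\,\G(\ud x).
\]
By \eqref{eq:roots} and $|x-b|\leq C\br{x-s+\eta}$, we have $\nu(|\cdot-a|^{-2})\leq CD^{-1}\br{s}^\alpha U(s-\eta)$. The same bound holds for $b$, with $U(s+\eta)$. Together with \eqref{eq:prefactor}, this gives
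\begin{equation}\label{eq:mixed}
|\partial_a^2\partial_b^2\Phi|\leq C\epsilon^{-\lambda}\bigl\{\G(|Q|^{\alpha-2})+U(s-\eta)\,U(s+\eta)\bigr\}.
\end{equation}
The terms on the right satisfy
\[
\int_\R\G(|Q|^{\alpha-2})\,\ud s\leq C\epsilon^{\alpha-1},\qquad \|U\|_1\leq C\epsilon^{\alpha-1},\qquad \|U\|_\infty\leq C\epsilon^{\alpha-2+\beta}.
\]
The first bound follows from \eqref{eq:roots}, since one of $|x-a|$ and $|x-b|$ is at least $\eta$. The second follows from $\br{x-u}\leq\br{x}\br{u}$ and $\int\br{x}^\alpha\G(\ud x)<+\infty$. For the third, the integrand defining $U$ is bounded on $|x-u|\geq1$, and a dyadic decomposition bounds the remaining part by $C\sum_{j\geq0}(2^j\epsilon)^{\alpha-2+\beta}$.

Next, $\int U(s-\eta)U(s+\eta)\,\ud s\leq\|U\|_1\|U\|_\infty$. Since $\partial\eta/\partial y=\eta/(2|z|)\geq c$, the integral of the left side over $y\in K$ is at most $C\|U\|_1^2$. So \eqref{eq:ode} and \eqref{eq:mixed} yield
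\begin{equation}\label{eq:H}
\sup_{y\in K}|H(i\epsilon-y)|\leq C\epsilon^{2\alpha-3+\beta-\lambda},\qquad \int_K|H(i\epsilon-y)|\,\ud y\leq C\epsilon^{2\alpha-2-\lambda}.
\end{equation}
These two exponents are negative, and they equal those in \eqref{eq:growth}.

\smallskip\noindent\emph{Return to the transform.}
Let $Y(t):=|\cT(it-y)|+|\cT'(it-y)|$ for $0<t\leq1$. By \eqref{eq:ode}, $|\cT''(it-y)|\leq C\{|H(it-y)|+Y(t)\}$. Also $Y(1)\leq C$. Hence $Y(\epsilon)\leq C+C\int_\epsilon^1\{|H(it-y)|+Y(t)\}\,\ud t$, and Gronwall's inequality gives
\[
|\cT''(i\epsilon-y)|\leq C\Bigl\{1+|H(i\epsilon-y)|+\int_\epsilon^1|H(it-y)|\,\ud t\Bigr\}.
\]
As $\cT''=(\theta+3/2)(\theta+5/2)\,\cT_q$, the proposition follows from \eqref{eq:H}.
\end{proof}

\subsection{The distribution function and density of the variance}

\begin{proof}[Proof of Theorem~\ref{thm:inversion}]
In view of Propositions~\ref{prp:ac} and~\ref{prp:inversion}, only the absolute convergence of \eqref{eq:density} remains to be proved. At infinity it follows from $|\cT_q(it-y)|\leq t^{-q}$. Put $A_q(y):=\int_0^1t^{q-2}|\cT_q(it-y)|\,\ud t$. For $k=4$, Proposition~\ref{prp:growth} gives $\int_KA_q(y)\,\ud y\leq C\int_0^1t^{\sigma-1}\ud t$, so $A_q$ is finite almost everywhere. If $\sigma+\beta>1$, the first bound in \eqref{eq:growth} shows that it is finite at every $y>0$. For any $q>1$ we have $|\cT_q(it-y)|\leq1+q\int_t^1|\cT_{q+1}(iu-y)|\,\ud u$, whence
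\[
A_q(y)\leq\frac{1+qA_{q+1}(y)}{q-1}.
\]
Both conclusions therefore pass to the smaller values of $k$ for which $q>1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}, part i)]
Let $\tau:=\sigma+\beta$. All bounds below are uniform for $y$ in compact subsets of $(0,+\infty)$. For $p\in\{\theta+7/2,\theta+9/2,\ldots\}$ and all $t>0$,
\[
|\cT_p(it-y)|\leq Ct^{\tau-p}.
\]
For $t\geq1$ this follows from $|\cT_p(it-y)|\leq t^{-p}$. For $t\leq1$ it follows from \eqref{eq:growth} and Cauchy's estimates on discs of radius $ct$.

Given an integer $n>\tau$, choose such a $p>n$. For $\Im w>0$, the beta integral gives
\[
w^{-n}=\frac{i^{p-n}}{B(n,p-n)}\int_0^{+\infty}u^{p-n-1}(w+iu)^{-p}\,\ud u.
\]
Taking expectations with $w=it-y+\V$, we get
\begin{equation}\label{eq:Tn}
|\cT_n(it-y)|\leq C\int_0^{+\infty}u^{p-n-1}(t+u)^{\tau-p}\,\ud u\leq Ct^{\tau-n}.
\end{equation}

Consider the Poisson integral $W(y,t):=\pi^{-1}\EE[\Arg(it-y+\V)]$. It tends to $F_\V(y)$ as $t\downarrow0$, since $F_\V$ is continuous. Its partial derivatives of order $n\geq1$ are bounded by $(n-1)!\,|\cT_n(it-y)|$. With $N:=\lfloor\tau\rfloor+1$, Taylor's formula reads
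\[
F_\V(y)=\sum_{j<N}\frac{(-h)^j}{j!}\,\partial_t^jW(y,h)+\frac{(-1)^N}{(N-1)!}\int_0^ht^{N-1}\,\partial_t^NW(y,t)\,\ud t.
\]
By \eqref{eq:Tn} the integral is $O(h^\tau)$. The operator $\Delta_h^N$, applied in $y$ to the $j$-th term of the sum, gives at most
\[
h^{N+j}\sup_{[y,y+Nh]}|\partial_y^N\partial_t^jW(\cdot,h)|=O(h^\tau),
\]
again by \eqref{eq:Tn}. Thus $F_\V\in\cC^\tau$.

If $\gamma+\beta>1$, we may take $\tau>1$. Then $F_\V$ is continuously differentiable on $(0,+\infty)$, and every $y>0$ is a Lebesgue point of its derivative. Proposition~\ref{prp:inversion} and the preceding proof give \eqref{eq:density}, with absolute convergence, at every $y>0$.
\end{proof}

\subsection{Optimality of the exponent}

\begin{proof}[Proof of Theorem~\ref{thm:regularity}, parts ii) and iii)]
By an affine change of variable we may take $[x_1,x_2]=[0,1]$. For any $\G$ on $[0,1]$,
\[
\V=\tfrac14-\bigl(\M-\tfrac12\bigr)^2-\int x(1-x)\,\pt(\ud x)\leq\tfrac14.
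\]
For small $h>0$, put $m_0:=\G([0,h])$ and $m_1:=\G([1-h,1])$. Both will be positive in the cases considered. Let $E_h$ be the event
\[
\bigl|\pt([0,h])-\tfrac12\bigr|\leq2\sqrt h,\qquad \pt\bigl((h,1-h)\bigr)\leq h.
\]
On $E_h$ we have $|\M-1/2|\leq2\sqrt h+2h\leq3\sqrt h$ and $\int x(1-x)\,\pt(\ud x)\leq2h$, so $\V>1/4-12h$. Since $F_\V=1$ on $[1/4,+\infty)$, for every $N\geq1$
\begin{equation}\label{eq:lower}
\bigl|\Delta_{12h}^NF_\V\bigl(\tfrac14-12h\bigr)\bigr|=1-F_\V\bigl(\tfrac14-12h\bigr)\geq\PP(E_h).
\end{equation}

\smallskip\noindent\emph{The case $\alpha>0$ and $g<1$.}
The event $E_h$ occurs if $\xi_1\leq h$, $\xi_2\geq1-h$, $|V_1-1/2|\leq\sqrt h$ and $1-V_2\leq h$. As $1-V_2\sim\mathrm{Beta}(\theta+2\alpha,1-\alpha)$,
\begin{equation}\label{eq:lowerPY}
\PP(E_h)\geq c\,m_0m_1\,h^{\theta+2\alpha+1/2}.
\end{equation}

\smallskip\noindent\emph{The case $\alpha=0$ and $g<1$.}
For small $h$, $m:=1-m_0-m_1$ is positive. The pair $(\pt([0,h]),\pt((h,1-h)))$ has the Dirichlet density
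\[
\frac{\Gamma(\theta)}{\Gamma(\theta m_0)\Gamma(\theta m_1)\Gamma(\theta m)}\,u^{\theta m_0-1}(1-u-v)^{\theta m_1-1}v^{\theta m-1}.
\]
Integrating over the region that defines $E_h$, and using $1/\Gamma(x)\geq cx$ on $(0,\theta]$, we get
\begin{equation}\label{eq:lowerDP}
\PP(E_h)\geq c\,m_0m_1\,h^{\theta(1-m_0-m_1)+1/2}.
\end{equation}

\smallskip\noindent\emph{The case $g=1$.}
Here $\G$ is concentrated on $\{0,1\}$. With positive probability $\xi_1=0$ and $w:=\pt'(\{0\})\leq1/4$. Then $\pt(\{0\})=w+(1-w)V_1$, which equals $1/2$ at a value of $V_1$ in $[1/3,1/2]$. Hence $\PP(E_h)\geq c\sqrt h$.

\smallskip\noindent\emph{Conclusion.}
Under the hypotheses of ii), $m_0$ and $m_1$ are bounded below, and $m_0+m_1\geq g$ if $\alpha=0$. So $\PP(E_h)\geq ch^\gamma$ in all three cases. By \eqref{eq:lower}, $F_\V$ lies in no class of exponent larger than $\gamma$. If $\gamma\leq1$, the left difference quotients of $F_\V$ at $1/4$ are bounded away from zero and the right ones vanish. Thus $F_\V$ is not differentiable at $1/4$, which proves ii).

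For iii), choose an absolutely continuous $\G$ with $m_0=m_1=L^{-1/2}$ for all small $h$, where $L:=\log(1/h)$. Then $g=0$. If $\alpha>0$, \eqref{eq:lowerPY} gives $\PP(E_h)\geq ch^\gamma/L$. If $\alpha=0$, \eqref{eq:lowerDP} gives $h^{-\gamma}\,\PP(E_h)\geq c\,e^{2\theta\sqrt L}/L\to+\infty$. All the assertions now follow from \eqref{eq:lower}, the last one because $\gamma\leq1$ when $\alpha=0$ and $\theta\leq1/2$.
\end{proof}

\section{Central moments and polynomial functionals}\label{sec4}

Theorem~\ref{thm:identity} relies on completing a square. In higher degree we instead force the center $s$ to equal the mean by a Fourier integral, as in Kac--Rice formulas.

\subsection{A general identity}

Let $\varphi_1,\ldots,\varphi_d$ and $h_1,\ldots,h_m$ be real functions in $\La$, and let $c_1,\ldots,c_m:\R^d\to\R$ be continuous. Put $\varphi:=(\varphi_1,\ldots,\varphi_d)$ and
\[
h(x,s):=\sum_{j=1}^mc_j(s)h_j(x),\qquad \LL:=\pt(\varphi),\qquad \HH(s):=\int h(x,s)\,\pt(\ud x).
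\]
Every polynomial in finitely many linear functionals has the form $\HH(\LL)$.

\begin{prp}\label{prp:polynomial}
If $k\geq0$, $q:=\theta+k-d>0$ and $\Im z>0$, then
\begin{align*}
&\EE\bigl[(z+\HH(\LL))^{-q}\bigr]\\
&\quad=(q)_d\Bigl(\frac{i}{2\pi}\Bigr)^d\lim_{\delta\downarrow0}\int_{\R^d}\biggl[\int_{\R^d}\cS_k\bigl(z+h(\cdot,s)+t\cdot(\varphi-s)\bigr)\,e^{-\delta^2|t|^2/2}\,\ud t\biggr]\ud s.
\end{align*}
\end{prp}

\begin{proof}
For $p>0$ and $\Im w>0$,
\begin{equation}\label{eq:gamma}
\int_0^{+\infty}u^{p-1}e^{iuw}\,\ud u=i^p\,\Gamma(p)\,w^{-p}.
\end{equation}
The argument of $\cS_k$ is admissible, with $\omega=\pi/2$. Apply Proposition~\ref{prp:linear} and \eqref{eq:gamma} with $p=q+d$, and integrate in $t$. The bracket becomes
\[
\frac{(2\pi)^{d/2}}{i^p\,\Gamma(p)\,\delta^d}\;\EE\int_0^{+\infty}u^{p-1}e^{iu(z+\HH(s))}\,e^{-u^2|s-\LL|^2/(2\delta^2)}\,\ud u.
\]
Now integrate in $s$, substituting $s=\LL+\delta v/u$. The result is
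\[
\frac{(2\pi)^{d/2}}{i^p\,\Gamma(p)}\;\EE\int_0^{+\infty}\!\!\int_{\R^d}u^{q-1}e^{iu(z+\HH(\LL+\delta v/u))}\,e^{-|v|^2/2}\,\ud v\,\ud u.
\]
The modulus of the integrand is $u^{q-1}e^{-u\Im z}e^{-|v|^2/2}$. This justifies both Fubini's theorem and dominated convergence as $\delta\downarrow0$. Since $\HH$ is continuous, \eqref{eq:gamma} identifies the limit as $(2\pi)^d\,i^{-d}\,\EE[(z+\HH(\LL))^{-q}]/(q)_d$.
\end{proof}

\subsection{Proof of the identity for central moments}

\begin{proof}[Proof of Theorem~\ref{thm:moments}]
Take $d=1$, $\varphi(x)=x$ and $h(x,s)=(x-s)^n$ in Proposition~\ref{prp:polynomial}. It suffices to show that the integral in \eqref{eq:moments} converges absolutely. Dominated convergence then removes the Gaussian factor, and Propositions~\ref{prp:ac} and~\ref{prp:inversion} give the other assertions.

Fix $z$, and let $f(x):=z+(x-s)^n+t(x-s)$ and $D:=\G(|f|^\alpha)$. Constants do not depend on $s$ or $t$. By \eqref{eq:Sk}, \eqref{eq:sector} and H\"older's inequality for the probability measure $D^{-1}|f|^\alpha\,\ud\G$,
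\begin{equation}\label{eq:Skbound}
|\cS_k(f)|\leq C\,|\cS_0(f)|\,D^{-1}\,\G(|f|^{\alpha-k}).
\end{equation}
The real zeros of $w^n\pm w$ are simple and lie in $\{0,\pm1\}$, so $|w^n\pm w|\geq c\dist(w,\{0,\pm1\})$ on $\R$. Also $|z+v|\geq c(1+|v|)$ for real $v$. Rescaling by $\ell:=|t|^{1/(n-1)}$, we obtain for $|t|\geq1$
\begin{equation}\label{eq:flower}
|f(x)|\geq c\,\bigl\{1+|t|\dist(x,\{s,s\pm\ell\})\bigr\}.
\end{equation}
For $|t|\leq1$ we have $|f(x)|\geq c\br{x-s}$. As $\alpha-k<-1$, these bounds give
\begin{equation}\label{eq:sint}
\int_\R\G(|f|^{\alpha-k})\,\ud s\leq C\br{t}^{-1}.
\end{equation}

Since $\G$ is non-degenerate, there are two compact intervals $J_1,J_2$ of positive mass at some distance $3\rho>0$ from each other. For large $|t|$, at most one of the points $s,s\pm\ell$ lies within $\rho$ of $J_1\cup J_2$, and it cannot lie within $\rho$ of both intervals. By \eqref{eq:flower}, $|f|\geq c|t|$ on one of the intervals. Moreover, $|f|\geq\Im z$ for all $x$ and $t$. Hence, uniformly in $s$,
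\[
|\cS_0(f)|\,D^{-1}\leq C\br{t}^{-\zeta},\qquad \zeta:=\begin{cases}\theta+\alpha,&\alpha>0,\\ \theta\min\{\G(J_1),\G(J_2)\},&\alpha=0.\end{cases}
\]
Since $\zeta>0$, \eqref{eq:Skbound} and \eqref{eq:sint} give $\iint|\cS_k(f)|\,\ud s\,\ud t\leq C\int\br{t}^{-1-\zeta}\,\ud t<+\infty$.
\end{proof}

\section{Concluding remarks}\label{sec5}

\subsection{Covariance matrices and other priors}

Let $\G$ be a measure on $\R^d$ with $|x|^2\in\La$, and let $\Sigma$ be the covariance matrix of $\pt$. For positive definite $A$, apply Theorem~\ref{thm:identity} to the image of $\G$ under $x\mapsto A^{1/2}x$. This gives the transform of $\operatorname{tr}(A\Sigma)$. For non-degenerate $\G$, Propositions~\ref{prp:ac} and~\ref{prp:inversion} then give its distribution function and density. These laws determine the Laplace transform of $\Sigma$, and so the joint law of all its entries.

The proofs of \eqref{eq:identity} and of Proposition~\ref{prp:polynomial} use the Pitman--Yor structure only to ensure that the linear functionals are finite and to evaluate $\EE[\pt(f)^{-p}]$. They apply to any random probability measure for which these two things are known.

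\subsection{Open problems}

We have proved optimality in Theorem~\ref{thm:regularity} for $\beta=0$ only. We have not determined the sharp regularity of $\V$ in dimension $d\geq2$, or of $\KK_n$ for $n\geq3$. In those cases the factorization into two roots used in Proposition~\ref{prp:growth} is not available. Finally, the problem of \citet{DF26} on the Gini mean difference is not solved here. When $\G$ has infinite support, that functional is a quadratic form of infinite rank, and it falls outside Proposition~\ref{prp:polynomial}.

\begin{thebibliography}{99}

\bibitem[Cifarelli and Melilli(2000)]{CM00}
Cifarelli, D.M. and Melilli, E. (2000). Some new results for Dirichlet priors. \emph{Ann. Statist.} \textbf{28}, 1390--1413.

\bibitem[Cifarelli and Regazzini(1990)]{CR90}
Cifarelli, D.M. and Regazzini, E. (1990). Distribution functions of means of a Dirichlet process. \emph{Ann. Statist.} \textbf{18}, 429--442.

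\bibitem[DeVore and Lorentz(1993)]{DL93}
DeVore, R.A. and Lorentz, G.G. (1993). \emph{Constructive Approximation}. Springer.

\bibitem[Dolera and Favaro(2026)]{DF26}
Dolera, E. and Favaro, S. (2026). The variance of the Pitman--Yor process: Cifarelli--Regazzini-type identities and inversion formulas. arXiv:2608.10215.

\bibitem[Epifani et~al.(2006)]{EGM06}
Epifani, I., Guglielmi, A. and Melilli, E. (2006). A stochastic equation for the law of the random Dirichlet variance. \emph{Statist. Probab. Lett.} \textbf{76}, 495--502.

\bibitem[Ferguson(1973)]{Fer73}
Ferguson, T.S. (1973). A Bayesian analysis of some nonparametric problems. \emph{Ann. Statist.} \textbf{1}, 209--230.

\bibitem[Folland(1999)]{Fol99}
Folland, G.B. (1999). \emph{Real Analysis}, 2nd ed. Wiley.

\bibitem[Gurland(1948)]{Gur48}
Gurland, J. (1948). Inversion formulae for the distribution of ratios. \emph{Ann. Math. Statist.} \textbf{19}, 228--237.

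\bibitem[James(2002)]{Jam02}
James, L.F. (2002). Poisson process partition calculus with applications to exchangeable models and Bayesian nonparametrics. arXiv:math/0205093.

\bibitem[James(2005)]{Jam05}
James, L.F. (2005). Functionals of Dirichlet processes, the Cifarelli--Regazzini identity and Beta-Gamma processes. \emph{Ann. Statist.} \textbf{33}, 647--660.

\bibitem[James et~al.(2008)]{JLP08}
James, L.F., Lijoi, A. and Pr\"unster, I. (2008). Distributions of linear functionals of two parameter Poisson--Dirichlet random measures. \emph{Ann. Appl. Probab.} \textbf{18}, 521--551.

\bibitem[Kingman(1993)]{Kin93}
Kingman, J.F.C. (1993). \emph{Poisson Processes}. Oxford University Press.

\bibitem[Lijoi and Pr\"unster(2009)]{LP09}
Lijoi, A. and Pr\"unster, I. (2009). Distributional properties of means of random probability measures. \emph{Stat. Surv.} \textbf{3}, 47--95.

\bibitem[Lijoi and Regazzini(2004)]{LR04}
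Lijoi, A. and Regazzini, E. (2004). Means of a Dirichlet process and multiple hypergeometric functions. \emph{Ann. Probab.} \textbf{32}, 1469--1495.

\bibitem[Pitman(2018)]{Pit18}
Pitman, J. (2018). Random weighted averages, partition structures and generalized arcsine laws. arXiv:1804.07896.

\bibitem[Pitman and Yor(1997)]{PY97}
Pitman, J. and Yor, M. (1997). The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator. \emph{Ann. Probab.} \textbf{25}, 855--900.

\bibitem[Regazzini et~al.(2002)]{RGD02}
Regazzini, E., Guglielmi, A. and Di Nunno, G. (2002). Theory and numerical analysis for exact distributions of functionals of a Dirichlet process. \emph{Ann. Statist.} \textbf{30}, 1376--1411.

\bibitem[Regazzini et~al.(2003)]{RLP03}
Regazzini, E., Lijoi, A. and Pr\"unster, I. (2003). Distributional results for means of normalized random measures with independent increments. \emph{Ann. Statist.} \textbf{31}, 560--585.

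\bibitem[Stein(1970)]{Ste70}
Stein, E.M. (1970). \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press.

\bibitem[Tsilevich(1999)]{Tsi99}
Tsilevich, N.V. (1999). Distribution of the mean value for certain random measures. \emph{J. Math. Sci.} \textbf{96}, 3616--3623.

\bibitem[Vershik et~al.(2004)]{VYT04}
Vershik, A.M., Yor, M. and Tsilevich, N.V. (2004). On the Markov--Krein identity and quasi-invariance of the gamma process. \emph{J. Math. Sci.} \textbf{121}, 2303--2310.

\end{thebibliography}

\end{document}
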